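\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator{\tr}{tr}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inner}[2]{\left\langle #1, #2 \right\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Gradient continuity and Calder\'on--Zygmund estimates]{Gradient continuity and Calder\'on--Zygmund estimates for degenerate/singular fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

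\begin{abstract}
We prove that viscosity solutions of $\Phi(x,|Du|)F(D^2u)=f$ are of class $C^1$ whenever $f\in L^{n,1}$, however fast $\Phi$ vanishes at zero gradient. The underlying estimate gives optimal moduli of continuity for $Du$. For convex or concave $F$, $s>0$ and $n<q<\infty$, it also shows that $|Du|^sF(D^2u)\in L^q$ implies $|Du|^sDu\in W^{1,q}_{\loc}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study the gradient of viscosity solutions to
\begin{align}\label{me}
\Phi(x,|Du|)F(D^2u)=f(x)\quad\text{in}\quad B_1\subset\R^n,\qquad n\geqslant2.
\end{align}
The operator $F$ is uniformly $(\lambda,\Lambda)$-elliptic with $F(0)=0$. The only structure imposed on the continuous function $\Phi$ is that
\begin{align}\label{g}
t\,\Phi(x,t)\geqslant g(t)\quad\text{for some non-decreasing } g:(0,\infty)\to(0,\infty).
\end{align}
We measure $f$ by a potential norm $\norm{f}_{\PP}$, defined in \eqref{P}, which is controlled by the norm of the Lorentz space $L^{n,1}$. The precise assumptions (A1)--(A3) are listed in Section \ref{sec2}. We begin with the earlier results closest to ours.

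\begin{enumerate}
\item[1.] For $\Phi=t^s$, $s\geqslant0$, and bounded $f$, H\"older continuity of $Du$ was proved in \cite{IS1}, and the optimal exponent was found in \cite{ART}. Our starting point is the theorem of Baasandorj, Byun, Lee and Lee \cite{BBLL}. They assume that $\Phi(x,1)\simeq1$, that $\Phi/t^i$ is almost non-decreasing and that $\Phi/t^s$ is almost non-increasing. These conditions imply
\begin{align}\label{power}
\Phi(x,t)\geqslant\nu\min\{t^i,t^s\},\qquad \nu>0,\quad -1<i\leqslant s.
\end{align}
For bounded continuous $f$ they obtain $u\in C^{1,\beta}_{\loc}$ whenever $\beta<\min\{\bar\alpha,1/(1+s+i_-)\}$. Here $i_-=\max\{-i,0\}$, and $\bar\alpha$ is as in \eqref{alpha} below.

\item[2.] For $f\in L^q$, $q>n$, the case $\Phi=t^s$ was treated by Kim and Lee \cite{KL} and, as reported in \cite{WYZ}, by Pimentel, Santos and Teixeira. Wang, Yin and Zhuang \cite{WYZ} cover the weights of \cite{BBLL}, in the range
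\begin{align}\label{range}
\beta<\bar\alpha,\qquad \beta\leqslant\frac{1-n/q}{1+\max\{s,0\}}.
\end{align}

\item[3.] For $\Phi\equiv1$, Daskalopoulos, Kuusi and Mingione \cite{DKM} proved that $f\in L^{n,1}$ implies $u\in C^1$; see \cite{KM} for the $p$-Laplacian. For $\Phi=t^s$ with $s>0$, the result available under this condition is a log-Lipschitz a priori estimate for $u$ \cite[Theorem 1.2]{KL}. That theorem allows $F$ to depend on $x$, which we do not consider.

\item[4.] For a general law $\Phi=\sigma(t)$ and bounded $f$, Andrade, Pellegrino, Pimentel and Teixeira \cite{APPT} proved $u\in C^1$ provided $\sigma^{-1}$ satisfies the Dini condition. The extensions \cite{BBO,HMZ} keep a condition of this kind. It excludes, for instance, $\sigma(t)=e^{-1/t}$.

\item[5.] For $\Phi=t^s$ and $f\in L^n$, Byun, Kim and Oh \cite{BKO} proved a $W^{1,\delta}$ type estimate for $|Du|^sDu$ with a small exponent $\delta>0$, without convexity of $F$.
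\end{enumerate}

We fix $\bar\alpha\in(0,1]$ and $\bar c\geqslant1$ such that every bounded viscosity solution of $F(D^2h)=0$ in any ball $B_r$ satisfies
\begin{align}\label{alpha}
r\norm{Dh}_{L^\infty(B_{r/2})}+r^{1+\bar\alpha}[Dh]_{C^{0,\bar\alpha}(B_{r/2})}\leqslant\bar c\norm{h}_{L^\infty(B_r)}.
\end{align}
One can always choose $\bar\alpha$ and $\bar c$ depending only on $n,\lambda,\Lambda$, with $\bar\alpha=1$ if $F$ is convex or concave \cite[Chapters 5 and 6]{CC}. Our main result is the following.

\begin{thm}[Continuity of the gradient]\label{thm1}
Let $u\in C(B_1)$ be a viscosity solution of \eqref{me}, and assume \textup{(A1)--(A3)}; any $f\in L^{n,1}(B_1)$ is allowed. Then $u\in C^1(B_1)$. Moreover, the following estimates hold on every ball $B_R\equiv B_R(x_0)\subset B_1$.
\begin{enumerate}
\item[1.] There is $c\equiv c(n,\lambda,\Lambda)$ such that
\begin{align}\label{lip}
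\norm{Du}_{L^\infty(B_{R/2})}\leqslant c\left(\frac1R\osc_{B_R}u+\tau\right)
\quad\text{for every $\tau>0$ with}\quad g(\tau)\geqslant c\norm{f}_{\PP(B_R)}.
\end{align}
\item[2.] For each $\alpha\in(0,\bar\alpha)$ there is $c\equiv c(n,\lambda,\Lambda,\bar\alpha,\bar c,\alpha)$ such that
\begin{align}\label{osc}
\osc_{B_\rho}Du\leqslant c\left[\left(\frac\rho R\right)^\alpha\osc_{B_R}Du+\tau+\norm{f}_{\PP(B_R)}\sup_{\tau\leqslant t\leqslant H}\frac{t}{g(t)}\right]
\end{align}
whenever $0<\rho\leqslant R$, $\norm{Du}_{L^\infty(B_R)}\leqslant H<\infty$ and $0<\tau\leqslant H$.
\end{enumerate}
\end{thm}

The constants do not depend on $\Phi$ or $g$. Theorem \ref{thm1} removes the Dini condition in item 4. It also replaces the log-Lipschitz estimate in item 3 by a Lipschitz estimate and $C^1$-regularity. Under the one-sided bound \eqref{power}, it gives back the $C^{1,\beta}$-regularity of \cite{BBLL,WYZ} in the whole range \eqref{range}; see \eqref{holder}. For general laws it gives the following modulus.

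\begin{thm}[Optimal modulus of continuity]\label{thm2}
Let $u\in C(B_1)$ be a bounded viscosity solution of \eqref{me} with $f\in L^q(B_1)$, $n<q\leqslant\infty$. Assume \textup{(A1)} and \textup{(A2)} with $g(t)=t\sigma(t)$, where $\sigma$ is continuous and non-decreasing. Set $\omega(r):=g^{-1}(r^{1-n/q})$, and suppose that for some $\beta\in(0,\bar\alpha)$ and $L\geqslant1$
\begin{align}\label{slow}
\omega(R)\leqslant L(R/\rho)^\beta\omega(\rho)\qquad(0<\rho\leqslant R\leqslant1).
\end{align}
Then, with $c\equiv c(n,\lambda,\Lambda,\bar\alpha,\bar c,\beta,L,q)$,
\begin{align*}
|Du(x)-Du(y)|\leqslant c\left(1+\norm{f}_{L^q(B_1)}+\frac{\norm{u}_{L^\infty(B_1)}}{\omega(1)}\right)\omega(|x-y|)\qquad(x,y\in B_{1/2}).
\end{align*}
\end{thm}

For convex or concave operators, the H\"older estimate for $Du$ can be strengthened to a second order estimate.

\begin{thm}[Calder\'on--Zygmund estimate]\label{thm3}
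Let $u\in C(B_1)$ be a bounded viscosity solution of \eqref{me} with $f\in L^q(B_1)$, $n<q<\infty$. Assume \textup{(A1)}, \textup{(A2)} and \eqref{power} with $s>0$, and let $F$ be convex or concave. Then $|Du|^sDu\in W^{1,q}(B_{1/2})$ and, with $c\equiv c(n,\lambda,\Lambda,i,s,q)$,
\begin{align*}
\norm{|Du|^sDu}_{W^{1,q}(B_{1/2})}\leqslant c\left(1+\norm{u}_{L^\infty(B_1)}+\norm{f/\nu}_{L^q(B_1)}^{\frac1{1+i}}\right)^{1+s}.
\end{align*}
\end{thm}

By Morrey's embedding, this estimate contains the endpoint $\beta=(1-n/q)/(1+s)$ of \eqref{range}. The three theorems are sharp in the following sense, already for $F(X)=-\tr X$.

\begin{enumerate}
\item[1.] Let $\Phi=t^s$, $s>-1$, and $u(x)=x_1\log l(x)$ with $l(x)=10+\log(1/|x|)$. Then $|Du|\simeq\log l$ is unbounded. The function $f:=-|Du|^s\Delta u$ satisfies $|f|\leqslant c(\log l)^s/(|x|\,l)$, so $f\in L^{n,\kappa}(B_1)$ for every $\kappa>1$. Moreover $u$ is a viscosity solution, since it is a classical one away from the origin and no Lipschitz function touches it at the origin. Thus $L^{n,1}$ cannot be replaced by $L^{n,\kappa}$ in Theorem \ref{thm1}.

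\item[2.] Let $\Phi=\sigma(t)$ with $\sigma$ continuous, positive and non-decreasing, and put $G(t)=\int_0^t\sigma\leqslant t\sigma(t)=g(t)$. Then $u(x)=\int_0^{|x_1|}G^{-1}(r)\,dr$ solves \eqref{me} with $f\equiv-1$, and $|Du(re_1)-Du(0)|\geqslant g^{-1}(r)$. So for $q=\infty$ the modulus in Theorem \ref{thm2} is optimal for each admissible $\sigma$. For $\sigma(t)=e^{-1/t}$ it is comparable to $1/\log(e/r)$, and \eqref{slow} holds for every $\beta>0$.

\item[3.] If $\Phi=t^s$ with $s>0$, then $|f|\leqslant c|D(|Du|^sDu)|$ almost everywhere on $\{Du\neq0\}$. Hence the exponent $q$ in the conclusion of Theorem \ref{thm3} cannot be increased.
\end{enumerate}

Several ideas in the proof come from earlier work. The improvement of flatness with a shifted gradient is that of \cite{IS1}, also used in \cite{BBLL}. Pucci correctors with small gradient appear in \cite{KL,WYZ}, and \cite{WYZ} combines them with the Ishii--Lions method. The alternative between a degenerate and a non-degenerate regime is familiar from the $p$-Laplacian; our version is closest to \cite{CF,Sa}. The summation over scales follows \cite{DKM}.

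What we add is a Lipschitz estimate for $u$ minus an affine function that uses the equation only for gradients in a fixed annulus (Lemma \ref{lem:lip}). In its proof the errors are not summed while the slopes of the approximating planes stay small. They are summed only after a slope has become large, and from then on they are linear in $f$. This is why no Dini condition on $\Phi$ arises.

Section \ref{sec2} contains the assumptions and the known results that we use. In Section \ref{sec3} we remove the source term and prove an approximate Lipschitz estimate. Section \ref{sec4} deals with approximation and improvement of flatness. Theorem \ref{thm1} is proved in Section \ref{sec5}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Notions and assumptions}
We write $\mathcal S(n)$ for the symmetric $n\times n$ matrices, and $c$ for a positive constant that may change from line to line. For a Lipschitz function $u$, $\osc_BDu$ is the diameter of the essential range of $Du$ on $B$. We use the sign convention of \cite{BBLL}, in which the model operator is $-\tr X$. The Pucci operators are then
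\[
P^-(X):=\inf_{\lambda I\leqslant A\leqslant\Lambda I}\bigl(-\tr(AX)\bigr),\qquad P^+(X):=-P^-(-X).
\]

We fix once and for all an exponent $p\equiv p(n,\lambda,\Lambda)\in(n/2,n)$ larger than Escauriaza's exponent \cite{Es}, so that (F2) and (F3) below hold. For a measurable set $E$ we put
\begin{align}\label{P}
\norm{f}_{\PP(E)}:=\sup_{x\in\R^n}\int_0^\infty\left(\fint_{B_\rho(x)}|f\chi_E|^p\,dy\right)^{1/p}d\rho.
\end{align}
This is the supremum of the modified Riesz potential of \cite{DKM}. Our assumptions are as follows.

\begin{description}
\item[(A1)] $F:\mathcal S(n)\to\R$ satisfies $F(0)=0$ and $\lambda\tr N\leqslant F(X)-F(X+N)\leqslant\Lambda\tr N$ for all $X$ and all $N\geqslant0$.
\item[(A2)] $\Phi:B_1\times(0,\infty)\to(0,\infty)$ is continuous and satisfies \eqref{g}.
\item[(A3)] $\norm{f}_{\PP(B_1)}<\infty$, and $\norm{f}_{\PP(B_r(x))}\to0$ as $r\to0$ for every $x\in B_1$.
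\end{description}

The normalization $F(0)=0$ is tacit in \cite{BBLL}. By (A1), $P^-(Y)\leqslant F(X+Y)-F(X)\leqslant P^+(Y)$ for all $X,Y$. Both (A1) and \eqref{alpha} are preserved when $F$ is replaced by $\kappa^{-1}F(\kappa\,\cdot)$ with $\kappa>0$.

Since $p<n$, every measurable set $A$ satisfies
\[
\norm{\chi_A}_{\PP(\R^n)}\leqslant\int_0^\infty\min\{1,|A|/|B_\rho|\}^{1/p}\,d\rho=c|A|^{1/n}.
\]
The layer cake formula and Minkowski's inequality therefore give, for $n<q\leqslant\infty$,
\begin{align}\label{lorentz}
\norm{f}_{\PP(B_r)}\leqslant c\int_0^\infty|\{x\in B_r:|f(x)|>t\}|^{1/n}\,dt=c\norm{f}_{L^{n,1}(B_r)}\leqslant c(n,p,q)\,r^{1-n/q}\norm{f}_{L^q(B_r)}.
\end{align}
So (A3) holds for every $f\in L^{n,1}(B_1)$. It also holds for some functions outside $L^n$, such as $|x_1|^{-1/n}$.

If $B_r(y)\subset E$, $0<\theta\leqslant1/2$ and $r_k=\theta^kr$, then
\begin{align}\label{sum}
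\sum_{k=0}^\infty r_k\left(\fint_{B_{r_k}(y)}|f|^p\,dx\right)^{1/p}\leqslant4\norm{f}_{\PP(E)}.
\end{align}
Indeed, the $k$-th term is at most $2^{n/p}\leqslant4$ times the part of the integral in \eqref{P}, centered at $y$, over $(r_k,2r_k)$. These intervals are disjoint.

\begin{defn}\label{def:sol}
A function $u\in C(B_1)$ is a \emph{viscosity solution} of \eqref{me} if the following holds for some $m\in[p,\infty)$ with $f\in L^m_{\loc}(B_1)$. Let $z\in B_1$, and let $\varphi\in W^{2,m}\cap W^{1,\infty}$ in a neighborhood of $z$, with $|D\varphi|$ essentially bounded away from zero there. Then
\begin{align*}
\essliminf_{x\to z}\bigl[\Phi(x,|D\varphi|)F(D^2\varphi)-f\bigr]&\leqslant0\quad\text{if $u-\varphi$ has a local maximum at $z$},\\
\esslimsup_{x\to z}\bigl[\Phi(x,|D\varphi|)F(D^2\varphi)-f\bigr]&\geqslant0\quad\text{if $u-\varphi$ has a local minimum at $z$}.
\end{align*}
\end{defn}

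This is the notion of $L^m$-viscosity solution of \cite{CCKS} with fewer test functions. Lemma \ref{lem:C} shows that it includes the solutions considered in \cite{BBLL}.

\begin{defn}
Let $\mathcal G\subset\R^n$ be open. Two continuous functions $v\leqslant w$ on a ball $B$ form a \emph{$\mathcal G$-pair} for $F$ in $B$ if, for all $z\in B$ and $\varphi\in C^2$ with $D\varphi(z)\in\mathcal G$,
\begin{align*}
F(D^2\varphi(z))&\leqslant0\quad\text{if $v-\varphi$ has a local maximum at $z$},\\
F(D^2\varphi(z))&\geqslant0\quad\text{if $w-\varphi$ has a local minimum at $z$}.
\end{align*}
\end{defn}

Since $\mathcal G$ is open, these inequalities extend to the limiting jets of \cite{CIL} whose first component lies in $\mathcal G$.

\subsection{Small regime}
Let $c_0\equiv c_0(n,\lambda,\Lambda)$ be the constant of Lemma \ref{lem:psi} below, and let $0<\delta\leqslant M$. We say that \eqref{me} is in the \emph{small regime $(\delta,M)$} on a ball $B_R\subset B_1$ if there is $\mu>0$ such that
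\begin{align}\label{small}
\Phi(x,t)\geqslant\mu\quad\text{for } x\in B_R,\ \frac\delta2\leqslant t\leqslant2M,
\qquad\text{and}\qquad \frac{c_0}{\mu}\norm{f}_{\PP(B_R)}\leqslant\frac\delta2.
\end{align}
In this case we set, for $B_r(y)\subset B_R$,
\[
a(y,r):=\frac{c_0\,r}{\mu}\left(\fint_{B_r(y)}|f|^p\,dx\right)^{1/p}.
\]
By \eqref{sum} and \eqref{small},
\begin{align}\label{asum}
\sum_{k=0}^\infty a(y,\theta^kr)\leqslant2\delta\qquad(0<\theta\leqslant1/2).
\end{align}

\subsection{Basic regularity results}
We first recall \cite[Theorem 3.2]{CIL}.

\begin{lem}[Ishii--Lions lemma]\label{lem:IL}
Let $v,w$ be continuous. Suppose that $v(x)-w(y)-\Psi(x,y)$ has an interior local maximum at $(\bar x,\bar y)$, and that $\Psi$ is $C^2$ near this point. Put $A=D^2\Psi(\bar x,\bar y)$. Then for every $\varepsilon>0$ there are a limiting superjet $(D_x\Psi(\bar x,\bar y),X)$ of $v$ at $\bar x$ and a limiting subjet $(-D_y\Psi(\bar x,\bar y),Y)$ of $w$ at $\bar y$ such that
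\[
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leqslant A+\varepsilon A^2.
\]
\end{lem}

We also need four facts about uniformly elliptic equations. Here $B$ is a ball of radius $r$, and $F$ satisfies (A1).

\begin{description}
\item[(F1)] For continuous boundary data, $F(D^2h)=0$ in $B$ has a unique viscosity solution $h\in C(\overline B)$, and $h$ obeys the maximum principle. Its modulus of continuity on $\overline B$ depends only on $n,\lambda,\Lambda,r$ and the boundary data. See \cite[Theorem 4.1]{CIL} and \cite[Proposition 4.14, Corollary 5.4]{CC}.

\item[(F2)] Let $p\leqslant m<\infty$ and $0\leqslant b\in L^m(B)$. There is $\psi\in W^{2,m}_{\loc}(B)\cap C(\overline B)$ with $P^-(D^2\psi)=b$ a.e.\ and $\psi=0$ on $\partial B$. It satisfies
\[
0\leqslant\psi\leqslant c(n,\lambda,\Lambda)\,r^{2-n/p}\norm{b}_{L^p(B)},
\]
and $\norm{\psi}_{W^{2,m}(B')}\leqslant C\norm{b}_{L^m(B)}$ for $B'\Subset B$, with $C$ independent of $b$. It is an $L^p$-viscosity solution. See \cite{Es} and \cite[Section 2 and Corollary 3.10]{CCKS}. If $b$ is Lipschitz, then $\psi\in C^2(B)$ \cite[Chapter 8]{CC}.

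\item[(F3)] The function $\psi$ of (F2) satisfies
\[
|D\psi(x)|\leqslant c(n,\lambda,\Lambda)\left(\rho^{-1}\norm{\psi}_{L^\infty(B)}+\norm{b}_{\PP(B)}\right)
\]
at each Lebesgue point $x$ of $D\psi$ with $B_{2\rho}(x)\subset B$. This is the potential estimate \cite[Theorem 1.2]{DKM}, in which the average of the gradient is bounded by \cite[Theorem 2.1]{DKM} (see \cite{Sw}) and \eqref{sum}.

\item[(F4)] Let $n<q\leqslant m<\infty$ and $b\in L^m(B)$. Suppose that, for every $\varepsilon>0$, a bounded $u\in C(B)$ satisfies $b-\varepsilon|b|\leqslant F(D^2u)\leqslant b+\varepsilon|b|$ in the $L^m$-viscosity sense. Then $F(D^2u)=b$ in that sense \cite[Theorem 3.8]{CCKS}. If $F$ is convex or concave, then $u\in W^{2,m}_{\loc}(B)$ and
\[
\norm{D^2u}_{L^q(\frac12B)}\leqslant c(n,\lambda,\Lambda,q)\left(r^{n/q-2}\osc_Bu+\norm{b}_{L^q(B)}\right).
\]
This is Caffarelli's estimate \cite[Theorem 7.1]{CC}; see \cite{Sw,Wi} for measurable $b$.
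\end{description}

\begin{lem}\label{lem:psi}
There is $c_0\equiv c_0(n,\lambda,\Lambda)$ with the following property. If $B=B_r(y)$, $p\leqslant m<\infty$ and $0\leqslant b\in L^m(B)$, then there is $\psi\in W^{2,m}(B)$ with $P^-(D^2\psi)=b$ a.e.\ in $B$ and
\[
0\leqslant\psi\leqslant c_0r^2\left(\fint_Bb^p\,dx\right)^{1/p},\qquad\norm{D\psi}_{L^\infty(B)}\leqslant c_0\norm{b}_{\PP(B)}.
\]
\end{lem}

\begin{proof}
Apply (F2) in $B_{4r}(y)$ with right hand side $b\chi_B$. This gives the first bound. The second follows from (F3) with $\rho=r$, the first bound and \eqref{sum}.
\end{proof}

\begin{lem}\label{lem:C}
Let $f$ be continuous. Suppose that $u\in C(B_1)$ satisfies the inequalities of Definition \ref{def:sol} for all $\varphi\in C^2$ with $D\varphi(z)\neq0$. Then $u$ satisfies Definition \ref{def:sol} with any $m>n$.
\end{lem}

\begin{proof}
Suppose that the first inequality fails for some $\varphi$ and $z$; the second is symmetric. Since $m>n$, we have $\varphi\in C^1$ and $D\varphi(z)\neq0$. Put $\kappa:=f(z)/\Phi(z,|D\varphi(z)|)$. After adding $|x-z|^4$ to $\varphi$, we find $r,\varepsilon>0$ such that the maximum of $u-\varphi$ at $z$ is strict in $\overline{B_{2r}(z)}$ and $F(D^2\varphi)\geqslant\kappa+\varepsilon$ a.e.\ in $B_{2r}(z)$.

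Take smooth $\varphi_k\to\varphi$ in $W^{2,m}(B_{2r}(z))$. The functions $b_k:=(\kappa+\varepsilon-F(D^2\varphi_k))_+$ are Lipschitz and tend to $0$ in $L^m$. Let $\psi_k$ be given by (F2) in $B_{2r}(z)$ with datum $b_k$. Then $\tilde\varphi_k:=\varphi_k+\psi_k$ is $C^2$, satisfies $F(D^2\tilde\varphi_k)\geqslant\kappa+\varepsilon$, and tends to $\varphi$ in $C^1(\overline{B_r(z)})$. So $u-\tilde\varphi_k$ has local maxima at points $z_k\to z$, where
\[
\kappa+\varepsilon\leqslant F(D^2\tilde\varphi_k(z_k))\leqslant\frac{f(z_k)}{\Phi(z_k,|D\tilde\varphi_k(z_k)|)}.
\]
The right hand side tends to $\kappa$, a contradiction.
\end{proof}

\section{Approximate Lipschitz continuity}\label{sec3}

In this section we place $u$ between two nearby functions that satisfy homogeneous inequalities. We then prove an estimate for such pairs, uniformly in the position of the degeneracy. From now on, $u$ is a viscosity solution of \eqref{me} under (A1)--(A3).

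\begin{lem}\label{lem:pair}
Assume \eqref{small}, and let $B_r(y)\Subset B_R$. There is a continuous function $\psi$ with $0\leqslant\psi\leqslant r\,a(y,r)$ such that $(u-\psi,u+\psi)$ is a $\{\delta<|\xi|<M\}$-pair for $F$ in $B_r(y)$.
\end{lem}

\begin{proof}
Take $\psi$ from Lemma \ref{lem:psi} with $b=|f|/\mu$ and with $m$ as in Definition \ref{def:sol}. By \eqref{small}, $|D\psi|\leqslant\delta/2$. Let $\varphi\in C^2$ satisfy $\delta<|D\varphi(z)|<M$. Then $\delta/2\leqslant|D(\varphi\pm\psi)|\leqslant2M$ a.e.\ near $z$. Hence $\varphi\pm\psi$ are test functions in Definition \ref{def:sol}, and $\Phi(x,|D(\varphi\pm\psi)|)\geqslant\mu$ a.e.\ near $z$.

Suppose that $u-\psi-\varphi$ has a local maximum at $z$ and that $F(D^2\varphi(z))>0$. Then for some $\varepsilon>0$, a.e.\ near $z$,
\[
F(D^2(\varphi+\psi))\geqslant F(D^2\varphi)+P^-(D^2\psi)\geqslant\varepsilon+|f|/\mu.
\]
This gives $\Phi(x,|D(\varphi+\psi)|)F(D^2(\varphi+\psi))-f\geqslant\mu\varepsilon$, which contradicts Definition \ref{def:sol}. For $u+\psi$ we argue in the same way, using $F(D^2(\varphi-\psi))\leqslant F(D^2\varphi)-|f|/\mu$.
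\end{proof}

\begin{lem}\label{lem:AL}
There is $K_0\equiv K_0(n,\lambda,\Lambda)$ with the following property. Let $\zeta\in\R^n$, and let $(v,w)$ be a $\bigl(B_{K_0}(0)\setminus\overline{B_1(\zeta)}\bigr)$-pair for $F$ in $B_1$ with $|v|,|w|\leqslant2$. Then
\[
v(x)-w(z)\leqslant K_0|x-z|\qquad(x,z\in\overline{B_{1/2}}).
\]
\end{lem}

\begin{proof}
Set $L_0:=800n\Lambda/\lambda$ and $K_0:=32L_0$. Let $L_1:=L_0$ if $|\zeta|\geqslant3L_0$, and $L_1:=16L_0$ otherwise. The function $\phi(t):=t-t^{3/2}/6$ satisfies $1/2\leqslant\phi'\leqslant1$ and $\phi''\leqslant-1/12$ on $(0,2]$. Fix $z\in\overline{B_{1/2}}$ and put
\[
\Psi(x,y):=L_1\phi(|x-y|)+64\left(|x-z|^2+|y-z|^2\right).
\]
It is enough to prove that $v(x)-w(y)\leqslant\Psi(x,y)$ on $\overline{B_{3/4}}\times\overline{B_{3/4}}$, since the lemma then follows by taking $y=z$.

Suppose that $v(x)-w(y)-\Psi(x,y)$ has a positive maximum at $(\bar x,\bar y)$. Then $|\bar x-z|,|\bar y-z|<1/4$, so the maximum is interior. Also $\bar x\neq\bar y$, because $v\leqslant w$. Put $e:=(\bar x-\bar y)/|\bar x-\bar y|$.

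\textbf{Step 1. The gradients.} At $(\bar x,\bar y)$, both $D_x\Psi$ and $-D_y\Psi$ are within distance $32$ of $L_1\phi'(|\bar x-\bar y|)e$. Their lengths therefore lie in $(L_1/4,2L_1)$. By the choice of $L_1$, both vectors belong to $B_{K_0}(0)\setminus\overline{B_1(\zeta)}$. So the matrices of Lemma \ref{lem:IL} satisfy $F(X)\leqslant0\leqslant F(Y)$.

\textbf{Step 2. The matrices.} Choose $\varepsilon$ in Lemma \ref{lem:IL} with $\varepsilon A^2\leqslant I$. Evaluating the matrix inequality on the vectors $(\xi,\xi)$ and $(e,-e)$ gives
\[
X-Y\leqslant258\,I,\qquad\inner{(X-Y)e}{e}\leqslant258+4L_1\phi''(|\bar x-\bar y|)\leqslant258-L_1/3.
\]
Thus $N:=258\,I-(X-Y)$ is non-negative and $\tr N\geqslant L_1/3$. By (A1),
\[
0\geqslant F(X)\geqslant F(Y+258\,I)+\lambda\tr N\geqslant F(Y)-258\,n\Lambda+\lambda L_0/3>0.
\]
This contradiction proves the lemma.
\end{proof}

\section{Approximation}\label{sec4}

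We start with \cite[Lemma 6]{IS1}. For completeness we include a short proof, by a translation argument that is standard for singular equations.

\begin{lem}\label{lem:cut}
If $(h,h)$ is an $(\R^n\setminus\{\zeta\})$-pair for $F$ in a ball, then $F(D^2h)=0$ there in the viscosity sense.
\end{lem}

\begin{proof}
Subtracting a linear function, we may assume $\zeta=0$. Suppose that the supersolution property fails at a point, say the origin. The corresponding test function has zero gradient there. Subtracting a small multiple of $I$ from its Hessian, we get an invertible matrix $A$ with $F(A)<0$ such that $h(x)-\frac12\inner{Ax}{x}$ has a strict minimum over some $\overline{B_\rho}$ at $0$.

For small $|y|$, the function $x\mapsto h(x)-\frac12\inner{A(x-y)}{x-y}$ attains its minimum over $\overline{B_\rho}$ at an interior point $x_y$. Since $F(A)<0$, we must have $A(x_y-y)=0$, that is, $x_y=y$. Hence
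\[
h(x)-h(y)\geqslant\tfrac12\inner{A(x-y)}{x-y}\quad\text{for all small }x,y.
\]
Exchanging $x$ and $y$ gives $|h(x)-h(y)|\leqslant c|x-y|^2$, so $h$ is constant near $0$. Then $A\leqslant0$ and $F(A)\geqslant0$, a contradiction. The subsolution property is symmetric.
\end{proof}

\begin{lem}\label{lem:app}
For every $\varepsilon>0$ there is $\eta\equiv\eta(n,\lambda,\Lambda,\varepsilon)\in(0,1)$ with the following property. Let $\zeta\in\R^n$, and let $(v,w)$ be a $\bigl(B_{1/\eta}(0)\setminus\overline{B_\eta(\zeta)}\bigr)$-pair for $F$ in $B_1$ with $|v|,|w|\leqslant2$ and $w-v\leqslant2\eta$. Then there is a solution of $F(D^2h)=0$ in $B_{1/2}$ such that
\[
|h|\leqslant2,\qquad|v-h|\leqslant\varepsilon,\qquad|w-h|\leqslant\varepsilon\qquad\text{in }B_{1/2}.
\]
\end{lem}

\begin{proof}
Otherwise there are $\eta_k\to0$ and $F_k,\zeta_k,v_k,w_k$ that satisfy the assumptions but not the conclusion. For large $k$, Lemma \ref{lem:AL} shows that the $K_0$-Lipschitz function
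\[
x\mapsto\min_{z\in\overline{B_{1/2}}}\bigl(w_k(z)+K_0|x-z|\bigr)
\]
lies between $v_k$ and $w_k$ on $\overline{B_{1/2}}$. Along a subsequence, $v_k$ and $w_k$ therefore converge uniformly on $\overline{B_{1/2}}$ to the same function $h_\infty$. We may also assume that $F_k\to F_\infty$ locally uniformly, with $F_\infty$ satisfying (A1), and that either $\zeta_k\to\zeta_\infty$ or $|\zeta_k|\to\infty$. In the latter case put $\zeta_\infty:=0$.

Each compact subset of $\R^n\setminus\{\zeta_\infty\}$ lies in $B_{1/\eta_k}(0)\setminus\overline{B_{\eta_k}(\zeta_k)}$ for large $k$. By the stability of strict extrema under uniform convergence, $(h_\infty,h_\infty)$ is an $(\R^n\setminus\{\zeta_\infty\})$-pair for $F_\infty$. Lemma \ref{lem:cut} gives $F_\infty(D^2h_\infty)=0$ in $B_{1/2}$.

Let $h_k$ solve $F_k(D^2h_k)=0$ in $B_{1/2}$ with $h_k=h_\infty$ on $\partial B_{1/2}$. By (F1), $|h_k|\leqslant2$ and the $h_k$ are equicontinuous on $\overline{B_{1/2}}$. Every limit point solves the same Dirichlet problem as $h_\infty$, so $h_k\to h_\infty$ uniformly. Thus the conclusion holds with $h=h_k$ for large $k$, a contradiction.
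\end{proof}

We now fix $\alpha\in(0,\bar\alpha)$ and choose $\theta\in(0,1/4]$ so that
\begin{align}\label{theta}
\theta^\alpha\leqslant\tfrac12\qquad\text{and}\qquad8\bar c\,\theta^{1+\bar\alpha}\leqslant\tfrac12\theta^{1+\alpha}.
\end{align}
Let $\eta$ be given by Lemma \ref{lem:app} for $\varepsilon=\frac12\theta^{1+\alpha}$, and put $C_0:=4\bar c$. These constants, as well as $C_1$ and $C_2$ below, depend only on $n,\lambda,\Lambda,\bar\alpha,\bar c,\alpha$.

\begin{lem}[Improvement of flatness]\label{lem:flat}
Assume \eqref{small}, and let $B_r(y)\Subset B_R$. Let $\ell$ be affine and $E>0$, with $|u-\ell|\leqslant Er$ in $B_r(y)$. Suppose that
\begin{description}
\item[(E1)] $a(y,r)\leqslant\eta E$;
\item[(E2)] $|D\ell|+E/\eta\leqslant M$;
\item[(E3)] either $\delta\leqslant\eta E$, or $|D\ell|\geqslant\delta+E/\eta$.
\end{description}
Then there is an affine function $\ell'$ with
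\[
|u-\ell'|\leqslant(\theta^\alpha E)\,\theta r\quad\text{in }B_{\theta r}(y),\qquad|D\ell'-D\ell|\leqslant C_0E.
\]
\end{lem}

\begin{proof}
Take $\psi$ from Lemma \ref{lem:pair}, and define on $B_1$
\[
v(x):=\frac{(u-\psi-\ell)(y+rx)}{Er},\qquad w(x):=\frac{(u+\psi-\ell)(y+rx)}{Er}.
\]
By (E1), $|v|,|w|\leqslant2$ and $0\leqslant w-v\leqslant2\eta$. A test gradient $\xi$ for $v$ or $w$ corresponds to the test gradient $D\ell+E\xi$ for $u\mp\psi$. Put $\zeta:=-D\ell/E$, and let $\xi\in B_{1/\eta}(0)\setminus\overline{B_\eta(\zeta)}$. By (E2) and (E3),
\[
M>|D\ell+E\xi|>\max\{\eta E,\ |D\ell|-E/\eta\}\geqslant\delta.
\]
So Lemma \ref{lem:app} applies to $(v,w)$ and the operator $X\mapsto\frac rEF(\frac ErX)$.

Let $h$ be the resulting solution, and let $T$ be its first order Taylor polynomial at $0$. By \eqref{alpha}, $|DT|\leqslant4\bar c$ and $|h-T|\leqslant8\bar c\,\theta^{1+\bar\alpha}$ in $B_\theta$. Hence \eqref{theta} gives $|\frac12(v+w)-T|\leqslant\theta^{1+\alpha}$ in $B_\theta$. We take $\ell'(x):=\ell(x)+Er\,T((x-y)/r)$.
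\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

The theorem will follow from two estimates in the small regime. The first is the central step.

\begin{lem}\label{lem:lip}
There is $C_1\geqslant1/\eta$ with the following property. Assume \eqref{small}, and let $B_r(z)\subset B_R$. Let $\ell$ be affine and $E\geqslant\delta$, with
\[
|u-\ell|\leqslant Er\quad\text{in }B_r(z),\qquad|D\ell|+C_1E\leqslant M.
\]
Then $[u-\ell]_{C^{0,1}(B_{r/2}(z))}\leqslant C_1E$.
\end{lem}

\begin{proof}
Define the following fixed multiples of $E$:
\[
A:=\frac{2E}{\eta},\qquad T:=\left(4C_0+\frac2\eta\right)A,\qquad Q:=2T+5C_0A,\qquad C_1E:=Q+\frac A\eta+\frac{2A}\theta.
\]
Fix $y\in B_{r/2}(z)$, and put $r_k:=\theta^kr/2$ and $a_k:=a(y,r_k)$. By \eqref{asum},
\begin{align}\label{aA}
\delta\leqslant\eta A\qquad\text{and}\qquad\sum_{k\geqslant0}a_k\leqslant\eta A.
\end{align}
We shall construct affine functions $\ell_k$ and numbers $E_k\in(0,A]$ such that, for all $k\geqslant0$,
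\begin{align}\label{ind}
|u-\ell_k|\leqslant E_kr_k\quad\text{in }B_{r_k}(y),\qquad|D\ell_k-D\ell|\leqslant Q.
\end{align}
For $k=0$ we take $\ell_0:=\ell$ and $E_0:=A$. Note that \eqref{ind} implies (E2) for $(\ell_k,E_k)$, since $|D\ell|+Q+A/\eta\leqslant M$.

\textbf{Step 1. Small slopes.} As long as $|D\ell_k|<T$, we apply Lemma \ref{lem:flat} in $B_{r_k}(y)$ with $E_k=A$. Condition (E1) and the first alternative in (E3) hold by \eqref{aA}. We obtain $\ell_{k+1}$, and we keep $E_{k+1}:=A$. Since $|D\ell_0|<T$ and $|D\ell_{k+1}|<T+C_0A$, we have
\[
|D\ell_{k+1}-D\ell|\leqslant2T+C_0A.
\]
So \eqref{ind} holds for $k+1$. If this process never stops, the construction is complete. Otherwise let $j\geqslant0$ be the first index with $|D\ell_j|\geqslant T$. Then $E_j=A$ and $|D\ell_j-D\ell|\leqslant2T+C_0A$, the latter being trivial if $j=0$.

\textbf{Step 2. Large slopes.} For $k\geqslant j$ define
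\[
E_{k+1}:=\max\{E_k/2,\ a_{k+1}/\eta\}.
\]
By \eqref{aA}, we have $0<E_k\leqslant A$ and $a_k\leqslant\eta E_k$ for all $k\geqslant j$, and
\[
\sum_{k\geqslant j}E_k\leqslant2\left(A+\frac1\eta\sum_{k>j}a_k\right)\leqslant4A.
\]
Suppose that $\ell_j,\dots,\ell_k$ have been found, satisfying the first inequality in \eqref{ind} and $|D\ell_{l+1}-D\ell_l|\leqslant C_0E_l$ for $j\leqslant l<k$. Then $|D\ell_k-D\ell_j|\leqslant4C_0A$. This gives the second inequality in \eqref{ind}, and also
\[
|D\ell_k|\geqslant T-4C_0A=2A/\eta\geqslant\delta+E_k/\eta.
\]
Thus (E1), (E2) and the second alternative in (E3) hold. Since $\theta^\alpha E_k\leqslant E_{k+1}$, Lemma \ref{lem:flat} yields $\ell_{k+1}$ with the required properties.

\textbf{Step 3. Conclusion.} If $r_{k+1}\leqslant|x-y|<r_k$, then \eqref{ind} gives
\[
|(u-\ell)(x)-(u-\ell)(y)|\leqslant2Ar_k+Q|x-y|\leqslant C_1E|x-y|.
\]
So this bound holds for all $y\in B_{r/2}(z)$ and $|x-y|<r/2$. The lemma follows because $B_{r/2}(z)$ is convex.
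\end{proof}

\begin{lem}\label{lem:osc}
Put $C_2:=1+4C_0+2C_1/\eta$. Suppose that $u$ is Lipschitz in $B_R\equiv B_R(x_0)$ with $|Du|\leqslant H$, and that \eqref{small} holds with $\delta\leqslant H$ and $M=C_2H$. Then, with $c\equiv c(n,\lambda,\Lambda,\bar\alpha,\bar c,\alpha)$,
\[
\osc_{B_\rho}Du\leqslant c\left[\left(\frac\rho R\right)^\alpha\osc_{B_R}Du+\delta\right]\qquad(0<\rho\leqslant R).
\]
\end{lem}

\begin{proof}
Set
\[
O:=\osc_{B_R}Du\leqslant2H,\qquad r_k:=\theta^kR/2,\qquad E_k:=\max\{\theta^{k\alpha}O,\ 2\delta/\eta\}\leqslant2H/\eta.
\]
Let $J\geqslant0$ be the first index with $E_J=2\delta/\eta$. By \eqref{theta}, $\sum_{k<J}E_k\leqslant4H$. Let $\ell_0$ be an affine function with $\ell_0(x_0)=u(x_0)$ whose slope lies in the essential range of $Du$ on $B_R$. Then $|D\ell_0|\leqslant H$ and $|u-\ell_0|\leqslant E_0r_0$ in $B_{r_0}$.

We apply Lemma \ref{lem:flat} successively for $0\leqslant k<J$. It gives affine functions $\ell_k$, $k\leqslant J$, with
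\[
|u-\ell_k|\leqslant E_kr_k\quad\text{in }B_{r_k},\qquad|D\ell_k|\leqslant H+C_0\sum_{l<k}E_l\leqslant(1+4C_0)H.
\]
Indeed, at each step (E1) and the first alternative in (E3) follow from \eqref{asum} and $\eta E_k\geqslant2\delta$. Condition (E2) follows from $C_1\geqslant1/\eta$ and $|D\ell_k|+C_1E_k\leqslant C_2H=M$.

The last inequality also allows us to apply Lemma \ref{lem:lip} in $B_{r_k}$. Hence
\[
\osc_{B_{r_k/2}}Du\leqslant2C_1E_k
\]
for $k\leqslant J$. The same bound holds for $k>J$, because then $E_k=E_J$. If $\rho\leqslant R/4$, we conclude by choosing $k$ with $r_{k+1}/2<\rho\leqslant r_k/2$. If $\rho>R/4$, the estimate is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Part 1: the estimate \eqref{lip}.} In this part we take $\bar\alpha,\bar c$ depending only on $n,\lambda,\Lambda$, and $\alpha=\bar\alpha/2$. We may assume that $\osc_{B_R}u<\infty$. Put
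\[
\delta=E:=2\tau+\frac1R\osc_{B_R}u,\qquad M:=C_1\delta,\qquad\mu:=\frac{g(\tau)}{2C_1\delta}.
\]
By \eqref{g}, $\Phi(x,t)\geqslant\mu$ for $\delta/2\leqslant t\leqslant2M$. So \eqref{small} holds as soon as $g(\tau)\geqslant4c_0C_1\norm{f}_{\PP(B_R)}$. Lemma \ref{lem:lip} with $\ell\equiv u(x_0)$ gives \eqref{lip}.

\textbf{Part 2: the estimate \eqref{osc}.} Let $S:=\sup_{\tau\leqslant t\leqslant H}t/g(t)$, which is at most $H/g(\tau)$. Put
\[
M:=C_2H,\qquad\mu:=\frac1{2C_2S},\qquad\delta:=2\tau+4c_0C_2S\norm{f}_{\PP(B_R)}.
\]
If $\delta>H$, then \eqref{osc} follows from $\osc_{B_\rho}Du\leqslant2H$. Suppose that $\delta\leqslant H$. We have $\Phi(x,t)\geqslant1/S$ for $\tau\leqslant t\leqslant H$, and $\Phi(x,t)\geqslant g(H)/(2C_2H)\geqslant\mu$ for $H\leqslant t\leqslant2M$. So \eqref{small} holds, and Lemma \ref{lem:osc} gives \eqref{osc}.

\textbf{Part 3: continuity of $Du$.} Fix $x_0\in B_1$. By (A3), the estimate \eqref{lip} applies with $\tau=1$ on a small ball around $x_0$. Thus $u$ is Lipschitz near $x_0$, say with constant $H>0$. In \eqref{osc} we let first $\rho\to0$, then $R\to0$, and finally $\tau\to0$. This gives $\osc_{B_\rho(x_0)}Du\to0$ as $\rho\to0$. Since $x_0$ is arbitrary, $Du$ has a continuous representative, and so $u\in C^1(B_1)$.
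\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec6}

We use a standard iteration lemma.

\begin{lem}\label{lem:it}
Let $\omega>0$ be non-decreasing and satisfy \eqref{slow} with $\beta<\alpha$. Let $R_0\leqslant1$, and let $\phi\geqslant0$ be non-decreasing with
\[
\phi(\rho)\leqslant c_*(\rho/R)^\alpha\phi(R)+B\,\omega(R)\qquad(0<\rho\leqslant R\leqslant R_0).
\]
Then $\phi(\rho)\leqslant c\,\bigl(\phi(R_0)/\omega(R_0)+B\bigr)\,\omega(\rho)$ for $0<\rho\leqslant R_0$, where $c\equiv c(c_*,L,\alpha,\beta)$.
\end{lem}

\begin{proof}
Choose $\vartheta\in(0,1)$ with $c_*L\vartheta^{\alpha-\beta}\leqslant1/2$. The ratios $Q_k:=\phi(\vartheta^kR_0)/\omega(\vartheta^kR_0)$ satisfy $Q_{k+1}\leqslant\frac12Q_k+BL\vartheta^{-\beta}$. Hence $Q_k\leqslant Q_0+2BL\vartheta^{-\beta}$ for all $k$. The intermediate radii are covered by monotonicity and \eqref{slow}.
\end{proof}

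\subsection{Proof of Theorem \ref{thm2}}
Put $B:=1+\norm{f}_{L^q(B_1)}$. Since $\sigma$ is non-decreasing, $g(\kappa\,\omega(1))\geqslant\kappa\,g(\omega(1))=\kappa$ for $\kappa\geqslant1$. By \eqref{lorentz}, we may therefore use \eqref{lip} with $\tau=cB\omega(1)$ on balls of radius $1/4$. This gives
\begin{align}\label{sup2}
\norm{Du}_{L^\infty(B_{3/4})}\leqslant c\left(\norm{u}_{L^\infty(B_1)}+B\omega(1)\right).
\end{align}
Let $x\in B_{1/2}$, $R\leqslant1/4$ and $\alpha:=(\beta+\bar\alpha)/2$. We use \eqref{osc} with $\tau=\omega(R)$ and any sufficiently large $H$. The supremum in \eqref{osc} equals $1/\sigma(\tau)=R^{n/q-1}\omega(R)$. So, by \eqref{lorentz},
\[
\osc_{B_\rho(x)}Du\leqslant c\left(\frac\rho R\right)^\alpha\osc_{B_R(x)}Du+cB\omega(R).
\]
Lemma \ref{lem:it}, \eqref{sup2} and $\omega(1)\leqslant4L\omega(1/4)$ give the result for $|x-y|\leqslant1/4$. For $|x-y|>1/4$ it follows from \eqref{sup2}. \qed

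\subsection{Power-type laws}
Assume \eqref{power} and $f\in L^q(B_1)$ with $n<q\leqslant\infty$, and let $u$ be bounded. Condition \eqref{power} remains true when $s$ is increased, so we may replace $s$ by $\max\{s,0\}$. We take $g(t)=\nu\min\{t^{1+i},t^{1+s}\}$. By \eqref{lip} and \eqref{lorentz},
\[
\norm{Du}_{L^\infty(B_{3/4})}\leqslant K:=c\left(1+\norm{u}_{L^\infty(B_1)}+\norm{f/\nu}_{L^q(B_1)}^{\frac1{1+i}}\right)
\]
for some $c\equiv c(n,\lambda,\Lambda,i,q)\geqslant1$. We replace $u,F,\Phi,f$ by
\[
\frac uK,\qquad\frac{F(K\,\cdot)}K,\qquad\frac{\Phi(x,Kt)}{\nu K^i},\qquad\frac f{\nu K^{1+i}}.
\]
The new functions solve an equation of the form \eqref{me}, and satisfy
\begin{align}\label{norm}
\Phi(x,t)\geqslant\min\{t^i,t^s\},\qquad\norm{f}_{L^q(B_1)}\leqslant1,\qquad|Du|\leqslant1\ \text{ in }B_{3/4}.
\end{align}
Under \eqref{norm}, for $\alpha<\bar\alpha$ and concentric balls $B_\rho\subset B_R\subset B_{3/4}$, we have
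\begin{align}\label{osc2}
\osc_{B_\rho}Du\leqslant c\left(\frac\rho R\right)^\alpha\osc_{B_R}Du+c\norm{f}_{\PP(B_R)}^{\frac1{1+s}}.
\end{align}
This is trivial if $\norm{f}_{\PP(B_R)}\geqslant1$. Otherwise it is \eqref{osc} with $H=1$ and $\tau=\norm{f}_{\PP(B_R)}^{1/(1+s)}$, or with $\tau\to0$ if this norm vanishes.

Combining \eqref{osc2}, \eqref{lorentz} and Lemma \ref{lem:it} with $\omega(r)=r^\beta$, and scaling back, we find that the original solution satisfies
\begin{align}\label{holder}
[Du]_{C^{0,\beta}(B_{1/2})}\leqslant cK\quad\text{for every $\beta>0$ in the range \eqref{range}}.
\end{align}
This recovers the $C^{1,\beta}$-regularity of \cite[Theorem 1.1]{BBLL} and \cite[Theorem 1.1]{WYZ}.

\subsection{Proof of Theorem \ref{thm3}}
It is enough to bound $V:=|Du|^sDu$ in $W^{1,q}(B_{1/2})$ by a constant under the normalization \eqref{norm}. Since $F$ is convex or concave, we take $\bar\alpha=1$. Since $s>0$, we can fix $\alpha\in(\frac1{1+s},1)$.

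\textbf{Step 1. A maximal function estimate.} Put $q_0:=(n+q)/2$ and
\[
\mathcal M(x):=1+\sup_{r>0}\left(\fint_{B_r(x)}|f\chi_{B_1}|^{q_0}\,dy\right)^{1/q_0}.
\]
As $q>q_0$, the Hardy--Littlewood theorem gives $\norm{\mathcal M}_{L^q(B_1)}\leqslant c$. As $q_0>n$, \eqref{lorentz} gives $\norm{f}_{\PP(B_R(x))}\leqslant cR\,\mathcal M(x)$. By \eqref{osc2} and Lemma \ref{lem:it} with $\omega(r)=r^{1/(1+s)}$,
\begin{align}\label{max}
\osc_{B_\rho(x)}Du\leqslant c\,\bigl(\rho\,\mathcal M(x)\bigr)^{\frac1{1+s}}\qquad(x\in B_{5/8},\ 0<\rho\leqslant1/8).
\end{align}

\textbf{Step 2. Balls on which the equation is uniformly elliptic.} By Theorem \ref{thm1}, the set $U:=\{x\in B_{5/8}:Du(x)\neq0\}$ is open. For $x\in U$, let $d(x)>0$ be the largest $r\leqslant1/8$ such that
\begin{align}\label{dd}
\sup_{B_r(x)}|Du|\leqslant2\inf_{B_r(x)}|Du|.
\end{align}
Property \eqref{dd} passes to all balls contained in $B_r(x)$. Hence $|d(x)-d(y)|\leqslant|x-y|$ on $U$. We claim that
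\begin{align}\label{key}
|Du(x)|^{1+s}\leqslant c\,d(x)\,\mathcal M(x)\qquad(x\in U).
\end{align}
If $d(x)=1/8$, this follows from $|Du|\leqslant1\leqslant\mathcal M$. If $d(x)<1/8$, then by continuity equality holds in \eqref{dd} for $r=d(x)$. Therefore $\osc_{B_{d(x)}(x)}Du\geqslant|Du(x)|/2$, and \eqref{key} follows from \eqref{max}.

\textbf{Step 3. The local Hessian estimate.} Fix $x\in U$, and write $d=d(x)$, $t=|Du(x)|$ and $B=B_{d/2}(x)$. In $B$ we have $t/2\leqslant|Du|\leqslant\min\{2t,1\}$. So $\osc_Bu\leqslant2td$, and $b:=f/\Phi(\cdot,|Du|)$ satisfies $|b|\leqslant2^st^{-s}|f|$.

We may assume $m\geqslant q$ in Definition \ref{def:sol}, since raising $m$ to $q$ only reduces the class of test functions. Let $\varphi\in W^{2,m}\subset C^1$, and suppose that $u-\varphi$ has a local extremum at $z\in B$. Then $D\varphi(z)=Du(z)\neq0$, so $\varphi$ is a test function in Definition \ref{def:sol}. Moreover, for every $\varepsilon>0$,
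\[
\left|\frac{f}{\Phi(\cdot,|D\varphi|)}-b\right|\leqslant\varepsilon|b|\quad\text{near }z.
\]
Hence $b-\varepsilon|b|\leqslant F(D^2u)\leqslant b+\varepsilon|b|$ in $B$ in the $L^m$-viscosity sense, and (F4) applies. In particular $u\in W^{2,q}_{\loc}(\{Du\neq0\}\cap B_{5/8})$. With $G:=(|Du|^s|D^2u|)^q$, the estimate in (F4) and \eqref{key} give
\begin{align}\label{local}
\frac1{d^n}\int_{B_{d/4}(x)}G\,dy\leqslant c\left(\frac{t^{1+s}}d\right)^q+\frac c{d^n}\int_{B_{d/2}(x)}|f|^q\,dy
\leqslant c\,\mathcal M(x)^q+\frac c{d^n}\int_{B_{d/2}(x)}|f|^q\,dy.
\end{align}

\textbf{Step 4. Integration.} We integrate \eqref{local} over $x\in U$ and use Fubini's theorem on both sides.

For the left hand side, let $y\in U\cap B_{1/2}$ and $|x-y|<d(y)/5$. Then $x\in U$ and $\frac45d(y)\leqslant d(x)\leqslant\frac65d(y)$, so $y\in B_{d(x)/4}(x)$. The integral of the left hand side is therefore at least $c(n)^{-1}\int_{U\cap B_{1/2}}G\,dy$.

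For the right hand side, fix $y$ and put $A_y:=\{x\in U:|x-y|<d(x)/2\}$. If $x,x'\in A_y$, then $|d(x)-d(x')|\leqslant\frac12(d(x)+d(x'))$, so $d(x)\leqslant3d(x')$. It follows that $\int_{A_y}d(x)^{-n}\,dx\leqslant c(n)$. Altogether,
\begin{align}\label{global}
\int_{U\cap B_{1/2}}\left(|Du|^s|D^2u|\right)^q\,dy\leqslant c\int_{B_1}\left(\mathcal M^q+|f|^q\right)dy\leqslant c.
\end{align}

\textbf{Step 5. The critical set.} In $U$ we have $V\in W^{1,q}_{\loc}$ and $|DV|\leqslant(1+s)|Du|^s|D^2u|$. For $\varepsilon>0$, put $V_\varepsilon:=(1-\varepsilon/|V|)_+V$. This is a $1$-Lipschitz function of $V$, and it vanishes in a neighborhood of $\{Du=0\}$. By \eqref{global}, the maps $V_\varepsilon$ are bounded in $W^{1,q}(B_{1/2})$ by a constant $c$. They converge uniformly to $V$ as $\varepsilon\to0$. Hence $V\in W^{1,q}(B_{1/2})$ with the same bound. Scaling back multiplies this bound by $K^{1+s}$, which gives the theorem. \qed

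\end{document}
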